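\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Shi}{Shi}
\newcommand{\e}{{\rm e}}
\newcommand{\AI}{{\rm AI}^{\dagger}}
\newcommand{\AII}{{\rm AII}^{\dagger}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bW}{{\bf W}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\Lb}{{\cal L}_{\rm b}}
\newcommand{\Le}{{\cal L}_{\rm e}}

\begin{document}

\title{Exact correlation functions of complex symmetric and
complex self-dual random Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $k$-point eigenvalue correlation functions of Gaussian complex
symmetric and complex self-dual matrices (classes $\AI$ and $\AII$).
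The Kac--Rice formula expresses them through a fermionic $\sigma$ model with a
positive integer number of flavors, so that no replica limit is needed.
At finite matrix size the result is an integral whose dimension depends only
on $k$. For every $k$ we prove that the bulk and edge scaling limits exist and
give them explicitly. For $k=2$ we evaluate the bulk integrals in closed form.
This proves the pair correlation functions recently predicted for both classes
by replica continuation.
\end{abstract}
\maketitle

\section{Introduction}

Three kinds of local statistics are observed in the bulk of generic complex
spectra \cite{HKKU}. They are represented by the complex Ginibre ensemble
\cite{Gin}, by complex symmetric matrices (class $\AI$), and by complex
self-dual matrices \cite{Has} (class $\AII$). All correlation functions of the
first have been known since 1965. Nishigaki and Kamenev \cite{NK} recovered the
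Ginibre densities of states and the unitary two-point function from replicated
nonlinear $\sigma$ models. They asked whether such a treatment can be made
exact, and whether it extends to symmetric and self-dual matrices. For complex
matrices without symmetry the first question was taken up with integrable
hierarchies \cite{Kan,SV}.

Progress on the second question is recent. Moments of characteristic
polynomials and the associated $\sigma$ models were obtained in
Refs.~\cite{LZ,AAKP,KKR,For}. Akemann, Fyodorov and Savin \cite{AFS} found the
exact density of states in class $\AI$; see also Ref.~\cite{CM}.
Xiao, Chen and Ryu \cite{XCR} identified the joint density of all $N$
eigenvalues with a Calogero scattering state. That density is not a pair gas,
and its bulk and edge correlations were left open. Chen, Xiao, Liu and Ryu
\cite{CXLR} obtained closed expressions for the bulk pair correlations from a
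duality with Hermitian ensembles. Their derivation continues the $\sigma$ model
to zero replicas, a step that has no mathematical justification so far
(see the discussion in Ref.~\cite{Fyo26}).

In this paper we prove three results for both classes.
(i) The $k$-point function at finite $N$ is an explicit integral of
$N$-independent dimension (Theorems~\ref{T1} and~\ref{T4}).
(ii) For every $k$ it has explicit limits in the bulk and at the edge, and the
bulk limit does not depend on the reference point (Theorems~\ref{T2}
and~\ref{T5}).
(iii) The pair correlations predicted in Ref.~\cite{CXLR} are correct
(Theorems~\ref{T3} and~\ref{T6}).
To our knowledge no scaling limit with $k\ge2$ had been proved in either class,
and no formula had been proposed for $k\geq3$ in the bulk or for $k\ge2$ at the
edge.

We count $k$-dimensional invariant subspaces with the Kac--Rice formula. The
Jacobian is a product of characteristic polynomials with positive integer
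exponents, to which the exchange of color and flavor used in Ref.~\cite{NK}
applies exactly. Splitting off eigenvectors in this way goes back to
Ref.~\cite{EKS}, and it was combined with a duality for matrices without
symmetry in Refs.~\cite{LZ,MO}. The Kac--Rice formulation for non-Hermitian
matrices is due to Fyodorov \cite{FyoKR}, and the case $k=1$ of class $\AI$ is
that of Ref.~\cite{AFS}. Transposition symmetry raises two further problems for
general $k$. In class $\AI$ an invariant subspace carries a bilinear form, which
must be integrated out. In class $\AII$ the eigenvectors are not isolated,
because of Kramers degeneracy. We isolate them with an auxiliary random
hyperplane.

Section~\ref{s2} fixes the notation and supplies the tools.
Sections~\ref{s3} and~\ref{s4} treat symmetric matrices, first for general $k$
and then for $k=2$. Sections~\ref{s5} and~\ref{s6} do the same for self-dual
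matrices. Section~\ref{s7} lists what remains open. Jacobians and estimates are
in the appendices.

\section{Preliminaries}
\label{s2}

\subsection{Gaussian ensembles with transposition symmetry}

Let $H$ be a complex $n\times n$ matrix with weight
$\exp(-\frac12\tr HH^\dagger)$, subject to
\begin{equation}
\AI:\quad H=H^T,\ \ n=N;\qquad\qquad
\AII:\quad (JH)^T=-JH,\ \ n=2N .
\end{equation}
Here $J$ is real, antisymmetric and orthogonal. Almost surely $H$ is
diagonalizable with $N$ distinct eigenvalues $\lambda_i$. In class $\AII$ they
are the simple roots of $\Pf(JH-zJ)$, and each eigenspace has dimension two.
Different eigenspaces are orthogonal for the form $v^Tv'$ or $v^TJv'$,
respectively. The correlation functions are defined by
\begin{equation}
\Bigl\langle\sum_{i_1,\ldots,i_k\ {\rm distinct}}
f(\lambda_{i_1},\ldots,\lambda_{i_k})\Bigr\rangle
=\int f(z)\,R_k(z)\prod_{a=1}^k d^2z_a .
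\end{equation}
We keep $k$ fixed and consider two scalings,
\begin{equation}
\mbox{bulk:}\quad z_a=\sqrt n\,\zeta+w_a,\ \ |\zeta|<1;\qquad\qquad
\mbox{edge:}\quad z_a=\sqrt n+w_a\ \ (\zeta=1).
\label{scal}
\end{equation}
Other edge points follow by rotation. We write $\rho=(1-|\zeta|^2)^{1/2}$,
$\Delta(z)=\prod_{a<b}(z_a-z_b)$, $Z=\diag(z_a)$, $W=\diag(w_a)$,
$\bZ=Z\otimes1_2$, $\bW=W\otimes 1_2$, and
$\epsilon=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$.
A bar is complex conjugation and $\|\cdot\|$ is the Hilbert--Schmidt norm.
Haar measures are normalized to one. Unless stated otherwise, flat measures are
Lebesgue measures on the independent entries.

The prediction of Ref.~\cite{CXLR} concerns the bulk limit $g$ of $R_2/R_1^2$ as
a function of $r=|w_1-w_2|^2/2$. We take it in the form given in
Ref.~\cite{Fyo26}, whose variable $u$ equals $2r$ in class $\AI$ and $r$ in class
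$\AII$:
\begin{subequations}
\label{pred}
\begin{align}
g_{\AI}(r)&=1-\e^{-2r}+\frac12\frac{d^2}{dr^2}
\bigl[(r\cosh r-\sinh r)E_1(r)\bigr]
=\frac{r\cosh r+\sinh r}{2}\,E_1(r)+g_0(r),
\label{predI}\\
g_{\AII}(r)&=1-\e^{-2r}+\frac12\frac{d^2}{dr^2}
\bigl[(1+r)\e^{-r}\Shi(r)\bigr]
=\frac{(r-1)\e^{-r}}{2}\,\Shi(r)+g_0(r).
\label{predII}
\end{align}
\end{subequations}
Here $E_j(r)=\int_1^\infty u^{-j}\e^{-ru}du$,
$\Shi(r)=\int_0^r u^{-1}\sinh u\,du$, and
\begin{equation}
g_0(r)=\e^{-r}\Bigl[\sinh r+\frac{(1+r)(r\cosh r-\sinh r)}{2r^2}\Bigr].
\end{equation}

\subsection{Kac--Rice formula and duality}

Let $F_H$ be a smooth section of a Hermitian vector bundle whose real rank
equals the dimension of the base. Suppose that $F_H$ is linear in a Gaussian
vector $H$, and that $F_H(x)$ has a density $p_x$ at each point $x$. Then for
measurable $\varphi\ge0$
\begin{equation}
\Bigl\langle\sum_{x:\,F_H(x)=0}\varphi(x,H)\Bigr\rangle
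=\int dx\;p_x(0)\,
\Bigl\langle\varphi(x,H)\,|{\det}_{\mathbb R}\,dF_H(x)|\;\Big|\;F_H(x)=0
\Bigr\rangle .
\label{KR}
\end{equation}
This is the coarea formula on the manifold $\{(x,H):F_H(x)=0\}$ \cite{KRref}.

Next, let $m$ be even, $\alpha$ an antisymmetric and $\gamma$ an arbitrary
$m\times m$ matrix. With Grassmann vectors $\xi,\eta$ define
\begin{equation}
\Phi(\alpha,\gamma)=\int d\xi\,d\eta\,
\exp\bigl(\tfrac12\xi^T\alpha\xi-\tfrac12\eta^T\bar\alpha\eta+\xi^T\gamma\eta\bigr)
=(-1)^{m/2}\Pf\begin{pmatrix}\alpha&\gamma\\-\gamma^T&-\bar\alpha\end{pmatrix}.
\end{equation}
Thus $\Phi(\alpha,0)=|\Pf\alpha|^2$ and $\Phi(0,\gamma)=\det\gamma$, and $\Phi$
is multiplicative on direct sums. A linear change of variables and Wick's
theorem give, respectively,
\begin{align}
\Phi(C\alpha C^T,C\gamma C^\dagger)&=|\det C|^2\,\Phi(\alpha,\gamma),
\label{cov}\\
\Phi(\alpha,\gamma)&=\det\gamma\sum_{|I|=|I'|}
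\Pf\alpha_I\;\overline{\Pf\alpha_{I'}}\;\det(\gamma^{-1})_{I'I},
\label{wick}
\end{align}
where $I,I'$ are index sets of even size.

The dual variable is a $2k\times2k$ matrix $Q$ with normalized weight
$\exp(-\frac12\tr QQ^\dagger)$. Its flavor indices are $\mu=(a,s)$ with
$a\le k$ and $s=1,2$. In class $\AI$ it is quaternion real, and we put
$\Omega=1_k\otimes\epsilon$. In class $\AII$ it is real, and we put
$\Omega=1_{2k}$. In both cases
$\langle Q_{\mu\nu}Q_{\mu'\nu'}\rangle=\Omega_{\mu\mu'}\Omega_{\nu\nu'}$.
The following is a version with sources of the dualities in
Refs.~\cite{NK,LZ,AAKP,KKR,For}.

\begin{lemma}
\label{L1}
Let $M$ be a complex symmetric ($\AI$) or antisymmetric ($\AII$) matrix of any
size, with weight $\exp(-\frac12\tr MM^\dagger)$. For antisymmetric $\alpha$ of
even size and rectangular $C$,
\begin{equation}
\bigl\langle|\Pf(\alpha-C^T(M\otimes\Omega)C)|^2\bigr\rangle_M
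=\bigl\langle\Phi(\alpha,C^T(1\otimes Q)\bar C)\bigr\rangle_Q .
\end{equation}
\end{lemma}

\begin{proof}
Write the left side with $\Phi(\cdot,0)$. Put $\xi'=C\xi$, $\eta'=\bar C\eta$,
$x_{ij}=\xi_i'^T\Omega\xi_j'$ and $y_{ij}=\eta_i'^T\Omega\eta'_j$, where $i,j$
are color indices. Both $x$ and $y$ have the symmetry of $M$. Hence
\[
\bigl\langle\e^{-\frac12\sum M_{ij}x_{ij}+\frac12\sum\bar M_{ij}y_{ij}}\bigr\rangle_M
=\e^{-\frac12\sum x_{ij}y_{ij}}
=\bigl\langle\e^{\sum_i\xi_i'^TQ\eta_i'}\bigr\rangle_Q .\qedhere
\]
\end{proof}

Define $D$ by
\begin{equation}
D^2=\det\begin{pmatrix}\bZ&Q\\-Q^\dagger&\bar\bZ\end{pmatrix},
\qquad\mbox{and put}\qquad
\cW(z;Q)=\e^{-\sum_a|z_a|^2}\,D^{\,n-2k}.
\end{equation}
In class $\AI$ a color without sources contributes $\Phi(\bZ\Omega,Q)$. Since
$\Omega Q^T\Omega^{-1}=Q^\dagger$, this polynomial is a square root of the
determinant, and we take it as $D$. In class $\AII$ a pair of such colors
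contributes $\Phi(\epsilon\otimes\bZ,1_2\otimes Q)=D^2$.

\subsection{Large-$n$ limit of the dual integral}

Let $U$ range over the compact group ${\rm Sp}(k)$ in class $\AI$ and over
${\rm O}(2k)$ in class $\AII$. Let $X$ range over the same space as $Q$, with
$dX$ normalized by $\int dX\,\e^{-\frac12\tr XX^\dagger}=1$. The bulk and edge
actions are
\begin{align}
\Lb(U)&=\tfrac12\tr\bigl(\bW\bar\bW-\bW U\bar\bW U^\dagger\bigr),\\
\Le(X)&=\tfrac14\tr(\bW+\bar\bW)^2
+\tfrac12\tr\bigl(\bW XX^\dagger+\bar\bW X^\dagger X\bigr)
+\tfrac14\tr(XX^\dagger)^2 .
\end{align}
Gram--Schmidt orthogonalization of $Q$ gives
\begin{equation}
{\cal N}_n\equiv\bigl\langle\det(QQ^\dagger)^{n/2-k}\bigr\rangle
=\prod_{j=1}^k\frac{(n-2j+1)!}{(2j-1)!}\ \ (\AI),\qquad
{\cal N}_n=\prod_{j=1}^k\frac{(n-2j)!}{(2j-2)!}\ \ (\AII).
\label{Nn}
\end{equation}

\begin{lemma}
\label{L2}
Let $f$ be a polynomial. As $n\to\infty$, uniformly for bounded $w$,
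\begin{align}
\mbox{bulk:}&&
{\cal N}_n^{-1}\bigl\langle\cW\,f(n^{-1/2}Q)\bigr\rangle
&\to\rho^{\pm2k}\int dU\,\e^{-\Lb(U)}f(\rho U),
\label{sadb}\\
\mbox{edge:}&&
n^{-k(n-k)}\e^{nk}\bigl\langle\cW\,f(n^{-1/4}Q)\bigr\rangle
&\to\int dX\,\e^{-\Le(X)}f(X).
\label{sade}
\end{align}
The upper sign refers to $\AI$ and the lower one to $\AII$.
\end{lemma}

This is the usual reduction to a $\sigma$ model at integer flavor number
\cite{NK,AAKP,KKR}. We need the constants, so a proof is given in
Appendix~\ref{aB}.

\section{Complex symmetric ensemble: $k$-point functions}
\label{s3}

\subsection{Finite $N$}

Let $N\ge2k$. For a $k$-dimensional subspace with orthonormal frame $V$, choose
a unitary completion $(V,V_\perp)$ and set
\[
S=V^TV,\qquad B=V^THV,\qquad A=V^\dagger HV,\qquad
H'=V_\perp^\dagger HV_\perp,\qquad F=V_\perp^\dagger HV .
\]
The zeros of $F$ on the Grassmannian are the spans of $k$ eigenvectors. At a
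zero $S$ is invertible, $B=SA$, and the eigenvalues $z_a$ of $A$ are the $k$
chosen eigenvalues. The derivative of $F$ there is $X\mapsto H'X-XA$. Its real
determinant is $\prod_a|\det(z_a-H')|^2$.

By Takagi's factorization we may choose the frame so that $S=\sigma$ is diagonal.
For almost every subspace $0<\sigma<1$. Put $h=(1-\sigma^2)^{1/2}$ and
$V_\perp=\bigl((\bar V-V\sigma)h^{-1},V_3\bigr)$, where $V_3$ is a real
orthonormal basis of the complement of ${\rm span}(V,\bar V)$. For the unitary
matrix ${\cal U}=(V,V_\perp)$ we then have
\begin{equation}
{\cal U}^\dagger H\,{\cal U}=({\cal U}^T{\cal U})^{-1}M
=\begin{pmatrix}\sigma&h&0\\h&-\sigma&0\\0&0&1\end{pmatrix}M,
\qquad M={\cal U}^TH\,{\cal U}.
\end{equation}
The matrix $M$ has the law of $H$. Its block $M_{11}=B$ has density
$c_k\e^{-\|B\|^2/2}$, where
\begin{equation}
c_k=2^{-k}\pi^{-k(k+1)/2}.
\end{equation}
The blocks of $F$ are $hB-\sigma M_{21}$ and $M_{31}$. So $F=0$ means
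$M_{21}=hA$ and $M_{31}=0$, with $A=\sigma^{-1}B$. Given $B$, the density of $F$
at zero is
\[
\pi^{-k(N-k)}(\det\sigma)^{-2k}\,\e^{-\|A\|^2+\|B\|^2}.
\]
The lower right corner $M'$ of $M$, of size $N-k$, is not affected by the
conditioning. We find
\[
z_a-H'=\diag(-\sigma,1)\,\bigl[\diag(K_a,\,z_a1_{N-2k})-M'\bigr],
\qquad K_a=\sigma^{-1}(hA^Th-z_a)=K_a^T .
\]
For a family of symmetric matrices write
$[K_a]=\sum_aK_a\otimes e_{aa}\otimes\epsilon$, with $e_{aa}$ the diagonal matrix
units. Then $\Pf[K_a]=\pm\prod_a\det K_a$, and Lemma~\ref{L1} gives
\begin{equation}
{\cal J}\equiv\Bigl\langle\prod_a|\det(z_a-H')|^2\Bigr\rangle_{M'}
=(\det\sigma)^{2k}\,
\bigl\langle D^{N-2k}\,\Phi([K_a],1_k\otimes Q)\bigr\rangle_Q .
\label{calJ}
\end{equation}

The Grassmannian has volume $\pi^{k(N-k)}\prod_{j=1}^k(j-1)!/(N-j)!$. For a Haar
distributed frame, $S$ is a corner of a circular orthogonal matrix. Its density
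on $SS^\dagger<1$ is \cite{FM}
\[
c_k\prod_{j=1}^k\frac{(N-j)!}{(N-2j)!}\;\det(1-SS^\dagger)^{(N-2k-1)/2}.
\]
For symmetric $f$, Eq.~(\ref{KR}) therefore reads
\begin{equation}
\int fR_k=k!\,c_k^2\prod_{j=1}^k\frac{(j-1)!}{(N-2j)!}
\int\frac{dS\,dB}{|\det S|^{2k}}\,\det(1-SS^\dagger)^{(N-2k-1)/2}\,
\e^{-\|A\|^2+\frac12\|B\|^2}\,{\cal J}\,f(z).
\label{SB}
\end{equation}

To expose the eigenvalues, write $S=Y^TY$ and $B=Y^TZY$, so that $A=Y^{-1}ZY$. A
change of frame multiplies $Y$ on the right by a unitary matrix. The integrand
thus depends on $Y$ only through the positive Hermitian matrix $P=YY^\dagger$.
Appendix~\ref{aA} shows that
\begin{equation}
k!\,c_k\prod_{j=1}^k(j-1)!\;\frac{dS\,dB}{|\det S|^{2k}}
\ \longrightarrow\ |\Delta(z)|^2(\det P)^{2-k}\,dP\prod_ad^2z_a .
\label{jacI}
\end{equation}
Define
\begin{equation}
\Theta=1-P\bar P,\qquad \cT(P)=\tr(ZP\bar ZP^{-1})-\tr Z\bar Z .
\end{equation}
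The function $\cT$ depends only on the differences $z_a-z_b$. We have
$\det(1-SS^\dagger)=\det\Theta$, $\|B\|^2=\tr ZP\bar Z\bar P$ and
$\|A\|^2=\sum_a|z_a|^2+\cT$. In the Takagi frame
$\sigma^2=Y^TP\bar Y=Y^\dagger\bar PY$. For $C=Yh^{-1}$ this gives
\[
CK_aC^T=Z-z_a\Theta^{-1},\qquad CC^\dagger=\Theta^{-1}P,\qquad
|\det C|^2=\det\sigma/\det\Theta .
\]
Applying Eq.~(\ref{cov}) with $C\otimes1_{2k}$ to Eq.~(\ref{calJ}), we arrive at
the following.

\begin{theorem}
\label{T1}
In class $\AI$, for $N\ge2k$,
\begin{align}
R_k(z)&=\frac{c_k\,|\Delta(z)|^2}{\prod_{j=1}^k(N-2j)!}\,
\bigl\langle\cW(z;Q)\,\Psi_N(z;Q)\bigr\rangle_Q ,
\label{RI}\\
\Psi_N(z;Q)&=\int dP\,(\det P)^{2-k}(\det\Theta)^{(N+2k-1)/2}\,
\e^{-\cT+\frac12\tr ZP\bar Z\bar P}\;
\Phi\bigl([Z-z_a\Theta^{-1}],\,\Theta^{-1}P\otimes Q\bigr).
\label{PsiN}
\end{align}
The integral runs over $k\times k$ matrices $P>0$ for which the eigenvalues of
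$P\bar P$ are less than one.
\end{theorem}

\subsection{Bulk and edge}

In the bulk replace $P$ by $P/(\rho\sqrt N)$. The power of $\det\Theta$ times
$\e^{\frac12\tr ZP\bar Z\bar P}$ then tends to $\e^{-\frac12\tr P\bar P}$, and
$Z-z_a\Theta^{-1}$ tends to $W-w_a$. At the edge replace $P$ by $N^{-1/4}P$. The
terms of order $\sqrt N$ in the exponent cancel, and $Z-z_a\Theta^{-1}$ tends to
$W-w_a-P\bar P$. The measure $(\det P)^{2-k}dP$ is homogeneous of degree $2k$.
Consequently
\begin{equation}
(\rho^2N)^k\,\Psi_N(z;N^{1/2}X)\to\Psi_{\rm b}(w;X/\rho),\qquad
N^{k/2}\,\Psi_N(z;N^{1/4}X)\to\Psi_{\rm e}(w;X),
\label{Psilim}
\end{equation}
where
\begin{align}
\Psi_{\rm b}(w;U)&=\int_{P>0}dP\,(\det P)^{2-k}\,\e^{-\cT-\frac12\tr P\bar P}\,
\Phi([W-w_a],P\otimes U),\\
\Psi_{\rm e}(w;X)&=\int_{P>0}dP\,(\det P)^{2-k}\,
\e^{-\cT-\frac14\tr(P\bar P)^2+{\rm Re}\tr WP\bar P}\,
\Phi([W-w_a-P\bar P],P\otimes X).
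\end{align}
The exchange of limit and integral needs care, since $\tr P\bar P$ alone does not
confine $P$. It is justified in Appendix~\ref{aC}. The functions in
Eq.~(\ref{Psilim}) are polynomials in $X$ of degree at most $2k^2$, so
Lemma~\ref{L2} can be applied to each monomial. Equation~(\ref{Nn}) and
Stirling's formula supply the constants.

\begin{theorem}
\label{T2}
In class $\AI$, for every $k$, the limits of $R_k$ in the scalings (\ref{scal})
are
\begin{align}
R_k^{\rm b}(w)&=\frac{c_k\,|\Delta(w)|^2}{\prod_{j=1}^k(2j-1)!}
\int_{{\rm Sp}(k)}dU\,\e^{-\Lb(U)}\,\Psi_{\rm b}(w;U),
\label{bulkI}\\
R_k^{\rm e}(w)&=\frac{c_k\,|\Delta(w)|^2}{(2\pi)^{k/2}}
\int dX\,\e^{-\Le(X)}\,\Psi_{\rm e}(w;X).
\end{align}
The convergence holds in $L^1_{\rm loc}(\mathbb C^k)$, and locally uniformly
where the $w_a$ are distinct.
\end{theorem}

For $k=1$ we have $\Phi=P^2$ in the bulk, so that
$R_1^{\rm b}=(2\pi)^{-1}\int_0^\infty P^3\e^{-P^2/2}dP=1/\pi$.

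\section{Complex symmetric ensemble: two-level correlation}
\label{s4}

Take $k=2$ in Eq.~(\ref{bulkI}) and put $t=|w_1-w_2|^2=2r$. The integrand is
invariant under left and right multiplication of $U$ by
${\rm Sp}(1)\times{\rm Sp}(1)$. So we may take
\[
U=\begin{pmatrix}\sqrt{1-x}&\sqrt x\\-\sqrt x&\sqrt{1-x}\end{pmatrix}\otimes1_2,
\qquad \Lb=tx .
\]
A quaternion column of $U$ is uniform on $S^7$, so $x$ has density $6x(1-x)$ on
$[0,1]$. We parameterize
\begin{equation}
P=\sqrt\delta\begin{pmatrix}\sqrt p\,\e^{\phi}&\sqrt q\,\e^{i\theta}\\
\sqrt q\,\e^{-i\theta}&\sqrt p\,\e^{-\phi}\end{pmatrix},\qquad
p=1+y,\quad q=y,\qquad dP=\tfrac12\,\delta\,d\delta\,dy\,d\phi\,d\theta ,
\end{equation}
with $\delta,y>0$, $\phi\in\mathbb R$ and $0\le\theta<2\pi$. Then
$\det P=\delta$, $\cT=ty$, and
$\frac12\tr P\bar P=\delta(p\cosh2\phi+q\cos2\theta)$.

The matrix $[W-w_a]$ has only two nonzero $2\times2$ blocks. They are
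$\pm(w_1-w_2)\epsilon$, at color and flavor $(i,a)=(1,2)$ and $(2,1)$.
Equation~(\ref{wick}) thus has six terms:
\begin{align}
\Phi&=\delta^4+t\delta^2\bigl[(P_{11}^2+P_{22}^2)(1-x)-(P_{12}^2+P_{21}^2)x\bigr]
+t^2\bigl[P_{11}P_{22}(1-x)+|P_{12}|^2x\bigr]^2\nonumber\\
&=\delta^4+2t\delta^3\bigl[(1-x)p\cosh2\phi-xq\cos2\theta\bigr]
+t^2\delta^2(1+y-x)^2 .
\end{align}
The integrals over $\phi$ and $\theta$ produce $K_0(p\delta)$ and
$2\pi I_0(q\delta)$. The insertions $\delta p\cosh2\phi$ and
$\delta q\cos2\theta$ act on these as $-p\partial_p$ and $-q\partial_q$. With
$J_m=\int_0^\infty\delta^{m-1}K_0(p\delta)I_0(q\delta)\,d\delta$ we get
\begin{equation}
\pi^2R_2^{\rm b}=\frac t4\int_0^1\!dx\,x(1-x)\int_0^\infty\!dy\,\e^{-t(x+y)}
\Bigl[J_6+2t\bigl(xq\partial_q-(1-x)p\partial_p\bigr)J_4+t^2(1+y-x)^2J_4\Bigr].
\label{xy}
\end{equation}

The standard integral $J_2=1/(p^2-q^2)$ and Bessel's equation, in the form
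$J_{m+2}=(\partial_q^2+q^{-1}\partial_q)J_m$, give
\[
J_4=\frac{4(p^2+q^2)}{(p^2-q^2)^3},\qquad
J_6=\frac{64(p^4+4p^2q^2+q^4)}{(p^2-q^2)^5}.
\]
Set $u=1+2y=p^2-q^2$, $v=1-2x$ and $\Gamma=3+2u^{-2}+3u^{-4}$. Then
\[
J_4=2(u^{-1}+u^{-3}),\qquad J_6=8\Gamma/u,\qquad
q\partial_qJ_4=\Gamma-2J_4,\qquad p\partial_pJ_4=-\Gamma-2J_4,
\]
and Eq.~(\ref{xy}) becomes
\begin{equation}
\pi^2R_2^{\rm b}=\frac r{32}\int_{-1}^1dv\,(1-v^2)\,\e^{rv}
\int_1^\infty du\,\e^{-ru}
\Bigl[\frac{8\Gamma}u+4r\Gamma+8rvJ_4+r^2(u+v)^2J_4\Bigr].
\label{uv}
\end{equation}
The inner integral is $\kappa_0+\kappa_1v+\kappa_2v^2$. By the recursion
$jE_{j+1}=\e^{-r}-rE_j$,
\begin{align*}
\kappa_0&=8(3E_1+2E_3+3E_5)+4r(3E_0+2E_2+3E_4)+2r^2(E_{-1}+E_1)\\
&=(24+2r^2-r^4)E_1+(28+4r-r^2+r^3)\e^{-r},\\
\kappa_1&=16r(E_1+E_3)+4r^2(E_0+E_2)=(16r+4r^3)E_1+(12r-4r^2)\e^{-r},\\
\kappa_2&=2r^2(E_1+E_3)=(2r^2+r^4)E_1+(r^2-r^3)\e^{-r}.
\end{align*}
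The outer integral involves
$\chi(r)=\int_{-1}^1(1-v^2)\e^{rv}dv=4(r\cosh r-\sinh r)/r^3$ and its first two
derivatives. Since $\chi''=\chi-4\chi'/r$,
\[
\pi^2R_2^{\rm b}
=\frac r{32}\Bigl[(\kappa_0+\kappa_2)\chi+\Bigl(\kappa_1-\frac{4\kappa_2}r\Bigr)\chi'\Bigr]
=\frac r8\Bigl[\bigl((6+r^2)\chi+2r\chi'\bigr)E_1
+\bigl((7+r)\chi+2r\chi'\bigr)\e^{-r}\Bigr].
\]
Substituting $r\chi'=-3\chi+4r^{-1}\sinh r$ yields the last expression in
Eq.~(\ref{predI}).

\begin{theorem}
\label{T3}
In class $\AI$, at every bulk point, $R_1^{\rm b}=1/\pi$ and
$\pi^2R_2^{\rm b}=g_{\AI}(|w_1-w_2|^2/2)$.
\end{theorem}

\section{Complex self-dual ensemble: $k$-point functions}
\label{s5}

\subsection{Finite $N$}

Let $1\le k\le N$, and let $\ell\in\mathbb C^{2N}$ be a standard complex Gaussian
vector independent of $H$. Almost surely the hyperplane $\ell^Tv=0$ meets each
eigenspace in exactly one line. Consider flags
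${\sf V}_1\subset\cdots\subset{\sf V}_k$ with $\dim{\sf V}_j=j$, isotropic for
$v^TJv'$. An invariant subspace is the sum of its intersections with the
eigenspaces. Hence the invariant flags inside the hyperplane correspond one to
one to ordered $k$-tuples of distinct eigenvalues. We count these flags.

The compact group ${\rm Sp}(N)$ acts transitively on isotropic flags and
preserves the law of $(H,\ell)$. It is therefore enough to work at the standard
flag. In blocks of sizes $k$, $2N-2k$, $k$, write
\begin{equation}
J=\begin{pmatrix}0&0&1\\0&J'&0\\-1&0&0\end{pmatrix},\qquad
M=JH=\begin{pmatrix}M_{11}&-M_{21}^T&A^T\\M_{21}&M'&b\\-A&-b^T&c\end{pmatrix},
\qquad\ell=\begin{pmatrix}\ell_1\\\ell_2\\\ell_3\end{pmatrix},
\end{equation}
where $J'=1_{N-k}\otimes\epsilon$. The section $F$ consists of $M_{11}$,
$M_{21}$, $\ell_1$ and the strictly lower triangular part of $A$. These are
$2Nk-k^2$ independent standard complex Gaussians, and $2Nk-k^2$ is also the
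complex dimension of the flag manifold.

At a zero $A=Z+T$ with $T$ strictly upper triangular, and the $z_a$ and $T_{ij}$
are independent standard complex Gaussians. The left eigenvectors $l_a$ of $A$ are
\begin{equation}
(l_a)_j=0\ \ (j<a),\qquad (l_a)_a=1,\qquad
(l_a)_j=\frac1{z_a-z_j}\sum_{i<j}(l_a)_i\,T_{ij}\ \ (j>a).
\label{left}
\end{equation}
By Appendix~\ref{aA}, the flag manifold has volume
$\pi^{2Nk-k^2}/\prod_{j=1}^k(2N-2j+1)!$, and
\begin{equation}
|{\det}_{\mathbb R}\,dF|=|\Delta(z)|^4\prod_a|d_a|^2,\qquad
d_a=\det\begin{pmatrix}M'-z_aJ'&b\,l_a\\\ell_2^T&\ell_3^Tl_a\end{pmatrix}.
\label{jacII}
\end{equation}
Equation~(\ref{KR}) gives
\begin{equation}
R_k(z)=\frac{\e^{-\sum_a|z_a|^2}\,|\Delta(z)|^4}{\pi^k\prod_{j=1}^k(2N-2j+1)!}
\Bigl\langle\prod_a|d_a|^2\Bigr\rangle .
\label{preII}
\end{equation}

Each $d_a$ is a product of two Pfaffians. Indeed, with $K=M'-z_aJ'$, taking Schur
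complements shows that
\[
d_a=(\Pf K)^2\bigl(\ell_3^Tl_a-\ell_2^TK^{-1}bl_a\bigr)
=\Pf K\;\Pf\begin{pmatrix}K&bl_a&\ell_2\\-(bl_a)^T&0&l_a^T\ell_3\\
-\ell_2^T&-l_a^T\ell_3&0\end{pmatrix}.
\]
The random parts of both are restrictions of one Gaussian antisymmetric form,
\[
{\cal M}=\begin{pmatrix}M'&b&\ell_2\\-b^T&c&\ell_3\\-\ell_2^T&-\ell_3^T&0\end{pmatrix}.
\]
For the bordered Pfaffian we restrict ${\cal M}$ to
$\mathbb C^{2N-2k}\oplus\mathbb Cl_a\oplus\mathbb C$ and assign the flavor
$(a,1)$. For $\Pf K$ we restrict it to $\mathbb C^{2N-2k}$ and assign the flavor
$(a,2)$.

Now apply Lemma~\ref{L1} at fixed $T$. The first $2N-2k$ colors give $D^{n-2k}$.
On the other colors $\alpha=0$ and $\gamma=(Q^\circ\circ G)\oplus Q^\circ$. Here
$Q^\circ_{ab}=Q_{(a,1),(b,1)}$, $G_{ab}=l_a^T\bar l_b$, and $Q^\circ\circ G$ is
the entrywise product. Define
\begin{equation}
\cP_k(z;Q)=|\Delta(z)|^2\,\det Q^\circ\;
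\bigl\langle\det(Q^\circ\circ G)\bigr\rangle_T .
\end{equation}
Each term of the last determinant contains every $l_a$ and every $\bar l_a$ once,
and $l_a\prod_{j>a}(z_a-z_j)$ is a polynomial. So $\cP_k$ is a polynomial in the
differences $z_a-z_b$ and their conjugates. It is homogeneous of degree $2k$ in
$Q$. For example,
\begin{equation}
\cP_1=(Q^\circ_{11})^2,\qquad
\cP_2=(\det Q^\circ)^2+|z_1-z_2|^2\,Q^\circ_{11}Q^\circ_{22}\det Q^\circ .
\label{P2}
\end{equation}

\begin{theorem}
\label{T4}
In class $\AII$, for $1\le k\le N$,
\begin{equation}
R_k(z)=\frac{|\Delta(z)|^2}{\pi^k\prod_{j=1}^k(2N-2j+1)!}\,
\bigl\langle\cW(z;Q)\,\cP_k(z;Q)\bigr\rangle_Q .
\end{equation}
\end{theorem}

As a check take $k=N$, where $d_a=\ell_3^Tl_a$. Put $t_{ab}=|z_a-z_b|^2$. Then
$|\Delta|^2\langle\prod_a|d_a|^2\rangle$ equals $t_{12}+2$ for $N=2$ and
$\prod_{a<b}(t_{ab}+2)+4$ for $N=3$. These are the polynomials in the joint
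densities of Ref.~\cite{XCR}.

\subsection{Bulk and edge}

The polynomial $\cP_k(z;Q)=\cP_k(w;Q)$ does not depend on $N$. Lemma~\ref{L2}
therefore applies directly, and homogeneity cancels the factor $\rho^{-2k}$.

\begin{theorem}
\label{T5}
In class $\AII$, for every $k$, the limits of $R_k$ in the scalings (\ref{scal})
are
\begin{align}
R_k^{\rm b}(w)&=\frac{|\Delta(w)|^2}{\pi^k\prod_{j=1}^k(2j-2)!}
\int_{{\rm O}(2k)}dU\,\e^{-\Lb(U)}\,\cP_k(w;U),
\label{bulkII}\\
R_k^{\rm e}(w)&=\frac{|\Delta(w)|^2}{\pi^k(2\pi)^{k/2}}
\int dX\,\e^{-\Le(X)}\,\cP_k(w;X).
\end{align}
The convergence is locally uniform on $\mathbb C^k$.
\end{theorem}

For $k=1$ the bulk value is $R_1^{\rm b}=1/(2\pi)$. At the edge use the variables
$s=\tr XX^T$ and $s'=2|\det X|$, in which $dX$ becomes $\frac14ds\,ds'$ on
$0<s'<s$. With $x={\rm Re}\,w$ the density profile is
\begin{equation}
R_1^{\rm e}(w)=\frac{\e^{-2x^2}}{16\pi\sqrt{2\pi}}
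\int_0^\infty ds\;s\,\e^{-s^2/4-xs}\int_0^sds'\,\e^{s'^2/8}.
\end{equation}

\section{Complex self-dual ensemble: two-level correlation}
\label{s6}

For $k=2$, Eq.~(\ref{bulkII}) reads
$(2\pi)^2R_2^{\rm b}=4r\int_{{\rm O}(4)}dU\,\e^{-\Lb}\cP_2$. We use the
cosine--sine decomposition
\[
U=\begin{pmatrix}o_1&0\\0&o_2\end{pmatrix}
\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix}
\begin{pmatrix}o_3&0\\0&o_4\end{pmatrix},\qquad
\vartheta=\diag(\theta_1,\theta_2).
\]
The $o_i$ are independent Haar elements of ${\rm O}(2)$. The angles lie in
$[0,\pi/2]$ and have density proportional to
$|\cos^2\theta_1-\cos^2\theta_2|$ \cite{ES}. In terms of four independent uniform
unit vectors $e_1,e_2,f_1,f_2\in\mathbb R^2$,
\[
U^\circ=\begin{pmatrix}e_1^T\cos\vartheta\,f_1&e_1^T\sin\vartheta\,f_2\\
-e_2^T\sin\vartheta\,f_1&e_2^T\cos\vartheta\,f_2\end{pmatrix}.
\]
Let $x=\sum_i\sin^2\theta_i$ and $y=\sum_i\sin^2\theta_i\cos^2\theta_i$. Then
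$\Lb=rx$. Averaging over the unit vectors gives
\[
\langle(U^\circ_{11}U^\circ_{22})^2\rangle=\frac{(2-x)^2}{16},\qquad
\langle(U^\circ_{12}U^\circ_{21})^2\rangle=\frac{x^2}{16},\qquad
\langle U^\circ_{11}U^\circ_{22}U^\circ_{12}U^\circ_{21}\rangle=-\frac y{16}.
\]

Change to $u=\cos(\theta_1+\theta_2)$ and $v=\cos(\theta_1-\theta_2)$. These are
uniformly distributed on $|u|\le v\le1$, and
\[
x=1-uv,\qquad y=\tfrac12(u^2+v^2)-u^2v^2 .
\]
From Eq.~(\ref{P2}),
\[
16\langle\cP_2\rangle=(2-x)^2+x^2+2y+2r\bigl[(2-x)^2+y\bigr]
=(1+r)(2+u^2+v^2)+4r\,uv .
\]
The integrand is invariant under $u\leftrightarrow v$ and under
$(u,v)\to(-u,-v)$. We may thus extend the triangle to a square:
\begin{equation}
(2\pi)^2R_2^{\rm b}=\frac{r\,\e^{-r}}{4}\int_{-1}^1\!\int_{-1}^1\frac{du\,dv}4\,
\e^{ruv}\bigl[(1+r)(2+u^2+v^2)+4r\,uv\bigr].
\end{equation}
The averages of $\e^{ruv}$, $u^2\e^{ruv}$ and $uv\,\e^{ruv}$ over the square are
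\[
\frac{\Shi(r)}r,\qquad\frac{r\cosh r-\sinh r}{r^3},\qquad
\frac{\sinh r-\Shi(r)}{r^2}.
\]
Inserting them yields the last expression in Eq.~(\ref{predII}).

\begin{theorem}
\label{T6}
In class $\AII$, at every bulk point, $R_1^{\rm b}=1/(2\pi)$ and
$(2\pi)^2R_2^{\rm b}=g_{\AII}(|w_1-w_2|^2/2)$.
\end{theorem}

\section{Discussions}
\label{s7}

In both classes the bulk $k$-point function is the average of a polynomial in a
compact $\sigma$ model, on ${\rm Sp}(k)$ or on ${\rm O}(2k)$. The action $\Lb$ is
the one that appears in fermionic replica theory. The polynomial comes from the
integral over eigenvectors, and it takes the place of the continuation to zero
replicas.

Theorems~\ref{T3} and~\ref{T6} fix the level repulsion in the limit of large
matrices: $g_{\AI}\sim r\log(1/r)$ and $g_{\AII}\sim2r/3$ as $r\to0$. At large
separation they give
\begin{equation}
g_{\AI}=1-r^{-3}+O(r^{-4}),\qquad g_{\AII}=1+r^{-3}+O(r^{-4}).
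\end{equation}
This proves the sixth-power tails in $|w_1-w_2|$ that were found in
Ref.~\cite{XCR} by a random phase approximation. The connected Ginibre
correlation has Gaussian decay. The three Gaussian ensembles therefore have
pairwise different bulk limits, as observed numerically in Ref.~\cite{HKKU}.

The following questions are not settled here.
\begin{itemize}
\item Our results are for Gaussian entries. Universality for other entry
distributions remains open. Theorems~\ref{T2} and~\ref{T5} identify the expected
limits.
\item We prove convergence of every correlation function. We have not proved the
bounds, uniform in $k$, that would show that the limits determine a unique point
process.
\item The two-time kernels conjectured in Ref.~\cite{Fyo26} require a Kac--Rice
count for two correlated matrices.
\item We verify the outcome of the replica continuation for the pair correlation.
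We do not justify that continuation for other observables.
\end{itemize}

\appendix

\section{Jacobians}
\label{aA}

\emph{Class $\AI$.} Suppose that $S$ is invertible and that $A=S^{-1}B$ has
simple spectrum. The eigenvectors of $A$ are orthogonal for $S$. Once normalized
they form the columns of $Y^{-1}$, uniquely up to signs and order. So
$(Y,z)\mapsto(S,B)=(Y^TY,Y^TZY)$ is $2^kk!$ to one.

At $Y=1$ the differential is
\[
dS_{ab}=dY_{ab}+dY_{ba},\qquad
dB_{ab}=z_a\,dY_{ab}+z_b\,dY_{ba}+\delta_{ab}\,dz_a .
\]
Its complex determinant is $\pm2^k\Delta(z)$. Congruence by $Y$ multiplies each
of $dS$ and $dB$ by $|\det Y|^{2(k+1)}$, while $|\det Y|^{-2k}dY$ is invariant.
Since $|\det S|=|\det Y|^2$,
\[
\frac{dS\,dB}{|\det S|^{2k}}=4^k|\Delta(z)|^2\,|\det Y|^{4-2k}\,dY\prod_ad^2z_a .
\]
The image of $dY$ under $P=YY^\dagger$ is the complex Wishart measure
$\pi^{k(k+1)/2}dP/\prod_{j=1}^k(j-1)!$. Dividing by $2^kk!$ gives
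Eq.~(\ref{jacI}).

\emph{Class $\AII$.} The Lie algebra acts by
$\delta M=\mathfrak a^TM+M\mathfrak a$ and $\delta\ell=\mathfrak a^T\ell$.
Complex symplectic generators that stabilize the flag preserve the condition
$F=0$. Modulo these, a tangent vector at the standard flag is
\[
\mathfrak a=\begin{pmatrix}\Lambda&0&0\\X&0&0\\Y&(J'X)^T&-\Lambda^T\end{pmatrix},
\qquad\Lambda\ \mbox{strictly lower triangular},\quad Y=Y^T .
\]
We use the invariant volume that equals $d\Lambda\,dX\,dY$ at this point. Given
${\sf V}_{j-1}$, the choice of ${\sf V}_j$ is a point of
$\mathbb{CP}^{2N-2j+1}$. Its Fubini--Study coordinates are $\Lambda_{ij}$ with
$i>j$, the $j$th column of $X$, and $Y_{ij}$ with $i\ge j$. As
$\mathbb{CP}^m$ has volume $\pi^m/m!$, the total volume is the one stated in
Sec.~\ref{s5}.

At a zero the derivative of $F$ is complex linear:
\begin{gather*}
\delta M_{11}=A^TY-YA,\qquad\delta M_{21}=M'X-J'XA+bY,\qquad
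\delta\ell_1^T=\ell_2^TX+\ell_3^TY,\\
\delta A=[A,\Lambda]+(\mbox{terms in }X,Y).
\end{gather*}
Only the last expression contains $\Lambda$. The map from $\Lambda$ to the
strictly lower part of $[A,\Lambda]$ is triangular, with determinant
$\pm\Delta(z)$.

For the other three let $L=(l_1,\ldots,l_k)$, so that $L^TA=ZL^T$ and $\det L=1$.
Substitute $X=\tilde XL^T$ and $Y=L\tilde YL^T$. Multiply all three expressions
by $(L^T)^{-1}$ on the right, and the first also by $L^{-1}$ on the left. These
operations have unit determinant. The expressions become
\[
Z\tilde Y-\tilde YZ,\qquad M'\tilde X-J'\tilde XZ+bL\tilde Y,\qquad
\ell_2^T\tilde X+\ell_3^TL\tilde Y .
\]
The first involves only the off-diagonal part of $\tilde Y$ and gives a second
factor $\pm\Delta(z)$. What remains splits into $k$ blocks. The $a$th block acts
on the $a$th column of $\tilde X$ together with $\tilde Y_{aa}$, and its
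determinant is $d_a$. Taking the squared modulus gives Eq.~(\ref{jacII}).

\section{Saddle point}
\label{aB}

We prove Lemma~\ref{L2}. Here and in Appendix~\ref{aC}, $c$ and $C$ denote
positive constants that depend only on $k$, $\zeta$ and a bound on $w$. Put
$Q=\sqrt nX$ and
\[
\cX=\begin{pmatrix}\zeta&X\\-X^\dagger&\bar\zeta\end{pmatrix},\qquad
\delta=n^{-1/2}\diag(\bW,\bar\bW).
\]
Then $\cW\,\e^{-\frac12\tr QQ^\dagger}=n^{k(n-2k)}\e^{-nk}I_n(X)$, where
\begin{equation}
I_n=\exp\Bigl[-\frac n2\tr(XX^\dagger-\rho^2)
-\frac{\sqrt n}2\tr(\bar\zeta\bW+\zeta\bar\bW)-\frac12\tr\bW\bar\bW\Bigr]
\det(\cX+\delta)^{n/2-k}.
\end{equation}
If $x_i$ are the singular values of $X$, those of $\cX$ are
$(|\zeta|^2+x_i^2)^{1/2}$, each taken twice. Wherever $\cX^{-1}$ is bounded,
\begin{align}
\frac n2\log\det(\cX+\delta)={}&\frac n2\log\det(|\zeta|^2+XX^\dagger)
+\frac{\sqrt n}2\tr\Bigl[\bar\zeta\bW(|\zeta|^2+XX^\dagger)^{-1}
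+\zeta\bar\bW(|\zeta|^2+X^\dagger X)^{-1}\Bigr]\nonumber\\
&-\frac n4\tr(\cX^{-1}\delta)^2+O(n^{-1/2}).
\label{expand}
\end{align}
In class $\AI$ this is the right branch, because $D>0$ at $\delta=0$.

\emph{Bulk.} The function $\log(|\zeta|^2+x^2)-x^2+\rho^2$ is negative for
$x\ge0$, except for a zero at $x=\rho$. The perturbation $\delta$ moves each
singular value by $O(n^{-1/2})$. So the complement of any neighborhood of
$XX^\dagger=\rho^2$ contributes an exponentially small amount.

In a small neighborhood write $X=(\rho^2+n^{-1/2}\Xi)^{1/2}U$, with $\Xi$
Hermitian and quaternion real or real. By Eq.~(\ref{expand}),
$|I_n|\le C\e^{-c\|\Xi\|^2}$ there, and
\[
\log I_n\to-\tfrac14\tr\Xi^2
-\tfrac12\tr\Xi(\bar\zeta\bW+\zeta U\bar\bW U^\dagger)
-\tfrac14\tr(\bar\zeta^2\bW^2+\zeta^2\bar\bW^2)
+\tfrac12\rho^2\tr\bW U\bar\bW U^\dagger-\tfrac12\tr\bW\bar\bW .
\]
The matrix coupled to $\Xi$ lies in the complexification of the space of $\Xi$.
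The Gaussian integral therefore adds
$\frac14\tr(\bar\zeta\bW+\zeta U\bar\bW U^\dagger)^2$ to the last three terms,
and the sum is $-\Lb(U)$.

In polar coordinates
$dX\propto\det(XX^\dagger)^{\pm1/2}d(XX^\dagger)\,dU$, which gives the factor
$\rho^{\pm2k}$. All other constants are independent of $\zeta$, $w$ and $f$. They
cancel on division by the case $\zeta=0$, $w=0$, $f=1$, which is ${\cal N}_n$.
This proves Eq.~(\ref{sadb}).

\emph{Edge.} For $\zeta=1$ the inverse $\cX^{-1}$ is bounded everywhere.
Equation~(\ref{expand}) gives $|I_n|\le C\e^{-cn\|X\|^2}$ for $\|X\|\ge1$ and
large $n$. For $\|X\|\le1$ it gives
$|I_n|\le C\exp(-cn\|X\|^4+C\sqrt n\|X\|^2)$. Replace $X$ by $n^{-1/4}X$. Then
$\log I_n\to-\Le(X)$ with dominated convergence. The space of $Q$ has real
dimension $4k^2$, so $dQ=n^{k^2}dX$. This proves Eq.~(\ref{sade}).

\section{Dominated convergence in class $\AI$}
\label{aC}

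We justify Eq.~(\ref{Psilim}) in both modes of convergence stated in
Theorem~\ref{T2}. For fixed rescaled $P$ and $X$, the integrand converges
uniformly for bounded $w$. It remains to find an integrable majorant.

\emph{The exponential factor.} Return to the variables of Eq.~(\ref{SB}) and put
$\Sigma=S^\dagger S<1$. In a Schur basis $A=\sqrt N\zeta+W+T$, with $T$ strictly
upper triangular and $\|T\|^2=\cT$. The integrand of Eq.~(\ref{PsiN}) equals
\begin{equation}
(\det P)^{2-k}\,\e^{\cal E}\,(\det\sigma)^{2k}\,\Phi([K_a],1\otimes Q),\qquad
{\cal E}=\tfrac12(N-2k-1)\tr\log(1-\Sigma)+\tfrac12\tr A^\dagger\Sigma A-\|T\|^2 .
\label{integrand}
\end{equation}
Since $\Sigma$ is Hermitian and $T$ is strictly triangular,
$|\tr\Sigma T|\le\|\Sigma\|\,\|T\|/\sqrt2$. Let $s=\sqrt N\|\Sigma\|$,
$\tau=\|T\|$, and let $\mu$ be the largest eigenvalue of $\Sigma$. Keeping three
terms of the logarithm, we obtain for $N>2k$
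\[
{\cal E}\le C+Cs-\frac{N\rho^2}2\|S\|^2
-\Bigl[\frac{s^2}4+\frac N6\tr\Sigma^3-\frac{s\tau}{\sqrt2}
+\Bigl(1-\frac\mu2\Bigr)\tau^2\Bigr].
\]
If $\mu\le\frac12$, the bracket is at least
$\frac14s^2-s\tau/\sqrt2+\frac34\tau^2$. If $\mu>\frac12$, then
$\tr\Sigma^3\ge\frac18\ge\|\Sigma\|^2/(8k)$, and the bracket is at least
$(\frac14+\frac1{48k})s^2-s\tau/\sqrt2+\frac12\tau^2$. Both quadratic forms are
positive definite. Hence
\[
{\cal E}\le C-\tfrac12N\rho^2\|S\|^2-cN\|S\|^4-c\,\cT .
\]
Let $S'=\rho\sqrt NS$ in the bulk and $S'=N^{1/4}S$ at the edge. In both cases
${\cal E}\le C-c\|S'\|^2-c\,\cT$. In terms of the rescaled $P$ we have
$\|S'\|^2=\tr P\bar P$.

\emph{The Pfaffian factor.} Apply Eq.~(\ref{cov}) with the matrix that acts on
colors as $\|\sigma\|^{-1/2}\sigma$ for flavors $(a,1)$ and as
$\|\sigma\|^{1/2}$ for flavors $(a,2)$. This absorbs $(\det\sigma)^{2k}$. The new
$\gamma$ has entries bounded by $\|\sigma\|\,\|Q\|\le C\|S'\|\,\|X\|$. Up to
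signs, the new $\alpha$ has the entries of
\[
\sigma K_a=h(A^T-z_a)h-z_a\sigma^2,
\]
which are bounded by $C(1+\tau+\|S'\|^2)$. So this factor grows only
polynomially. After rescaling, the integrand (\ref{integrand}) is at most
$C(1+\|X\|)^{2k^2}{\cal G}$, where
\begin{equation}
{\cal G}(P,w)=(\det P)^{2-k}\,\e^{-c\tr P\bar P-c\,\cT}.
\end{equation}

\emph{Distinct points.} Let $w$ range over a compact set on which the $w_a$ are
distinct. Constants may now depend on this set. Write
$P_{ab}=\sqrt{p_ap_b}\,\hat P_{ab}$ with $\hat P_{aa}=1$, and let $\lambda$ be the
smallest eigenvalue of $\hat P$.

The spectral projector $\prod_{b\ne a}(A-z_b)/(z_a-z_b)=Y^{-1}e_{aa}Y$ has squared
norm $P_{aa}(P^{-1})_{aa}$. Therefore
$\lambda^{-1}\le\tr\hat P^{-1}\le C(1+\cT)^{k-1}$. It follows that
$\e^{-c\cT}\le C_m\lambda^m$ for every $m$. Moreover,
\[
\tr P\bar P\ge\lambda^2\sum_ap_a^2,\qquad
(\det P)^{2-k}dP=(\det\hat P)^{2-k}\,d\hat P\prod_ap_a\,dp_a .
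\]
This gives a majorant independent of $w$. Its integral over the $p_a$ is
$C_m\lambda^{m-2k}(\det\hat P)^{2-k}$. Since $\lambda^k\le\det\hat P\le1$, this is
bounded for large $m$. The matrix $\hat P$ ranges over a bounded set, so the
majorant is integrable. Locally uniform convergence follows.

\emph{Neighborhood of coinciding points.} By Eq.~(\ref{jacI}), the integral of
$|\Delta(w)|^2{\cal G}$ over $P$ and over bounded $w$ is at most
\[
C\int\frac{dS\,dB}{|\det S|^{2k}}\,\e^{-c\|S\|^2-c\|S^{-1}B\|^2},
\]
where $S$ and $B$ now run over all complex symmetric matrices. Let $\sigma_i$ be
the singular values of $S$. The Gaussian integral over $B$ is proportional to
$|\det S|^{2k}/\prod_{i<j}(\sigma_i^2+\sigma_j^2)$. The radial part of $dS$ is
proportional to $\prod_{i<j}|\sigma_i^2-\sigma_j^2|\prod_id\sigma_i^2$. The whole
expression is thus at most $C\prod_i\int_0^\infty\e^{-c\sigma_i^2}d\sigma_i^2$,
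which is finite. Dominated convergence in $(P,w)$ gives convergence in
$L^1_{\rm loc}$ and completes the proof of Theorem~\ref{T2}.

\begin{thebibliography}{99}
\bibitem{HKKU} R. Hamazaki, K. Kawabata, N. Kura, and M. Ueda,
Phys. Rev. Research {\bf 2}, 023286 (2020).
\bibitem{Gin} J. Ginibre, J. Math. Phys. {\bf 6}, 440 (1965).
\bibitem{Has} M. B. Hastings, J. Stat. Phys. {\bf 103}, 903 (2001).
\bibitem{NK} S. M. Nishigaki and A. Kamenev,
\emph{Replica treatment of non-Hermitian disordered Hamiltonians},
arXiv:cond-mat/0109126.
\bibitem{Kan} E. Kanzieper,
\emph{Exact replica treatment of non-Hermitean complex random matrices},
arXiv:cond-mat/0312006.
\bibitem{SV} K. Splittorff and J. J. M. Verbaarschot,
Nucl. Phys. B {\bf 683}, 467 (2004).
\bibitem{LZ} D.-Z. Liu and L. Zhang,
\emph{Phase transition of eigenvalues in deformed Ginibre ensembles},
arXiv:2204.13171.
\bibitem{AAKP} G. Akemann, N. Ayg\"un, M. Kieburg, and P. P\"a{\ss}ler,
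\emph{Complex symmetric, self-dual, and Ginibre random matrices: analytical
results for three classes of bulk and edge statistics}, J. Phys. A {\bf 58} (2025).
\bibitem{KKR} A. Kulkarni, K. Kawabata, and S. Ryu,
J. Phys. A {\bf 58}, 225202 (2025).
\bibitem{For} P. J. Forrester,
\emph{Dualities for characteristic polynomial averages of complex symmetric and
self dual non-Hermitian random matrices}, J. Phys. A {\bf 58} (2025).
\bibitem{AFS} G. Akemann, Y. V. Fyodorov, and D. V. Savin,
\emph{Spectral density and eigenvector nonorthogonality in complex symmetric
random matrices}, arXiv:2511.21643.
\bibitem{CM} M. J. Crumpton and F. Mezzadri, arXiv:2606.03447.
\bibitem{XCR} Z. Xiao, Z. Chen, and S. Ryu,
\emph{Exact joint eigenvalue densities of non-Hermitian random matrices are
Calogero scattering states}, arXiv:2609.00164.
\bibitem{CXLR} Z. Chen, Z. Xiao, Y. Liu, and S. Ryu,
\emph{Duality between the level statistics of Hermitian and non-Hermitian random
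matrices}, arXiv:2609.00162.
\bibitem{Fyo26} Y. V. Fyodorov,
\emph{Microscopic parametric correlations and spectral rigidity in the
non-Hermitian threefold way}, arXiv:2609.13434. That paper also announces a
two-eigenvector Kac--Rice calculation, with Cuppone, for the complex Ginibre
ensemble.
\bibitem{EKS} A. Edelman, E. Kostlan, and M. Shub,
J. Amer. Math. Soc. {\bf 7}, 247 (1994).
\bibitem{MO} A. Maltsev and M. Osman,
\emph{Bulk universality for complex non-Hermitian matrices with independent and
identically distributed entries}, arXiv:2310.11429.
\bibitem{FyoKR} Y. V. Fyodorov,
\emph{Kac--Rice inspired approach to non-Hermitian random matrices},
arXiv:2506.21058.
\bibitem{KRref} L. Blum, F. Cucker, M. Shub, and S. Smale,
\emph{Complexity and Real Computation} (Springer, 1998), Chap.~13;
J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and Extrema of Random
Processes and Fields} (Wiley, 2009), Chap.~6.
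\bibitem{FM} W. A. Friedman and P. A. Mello, J. Phys. A {\bf 18}, 425 (1985).
The normalization is Hua's integral over symmetric contractions: L. K. Hua,
\emph{Harmonic Analysis of Functions of Several Complex Variables in the
Classical Domains} (AMS, 1963), Chap.~II.
\bibitem{ES} A. Edelman and B. D. Sutton,
Found. Comput. Math. {\bf 8}, 259 (2008).
\end{thebibliography}

\end{document}
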